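\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title{Non-Quantizable Poisson-Commutative Subalgebras}
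\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a negative answer to the general form of Vinberg's quantization problem. For every complex simple Lie algebra $\g$ of rank at least $4$, we construct a Poisson-commutative subalgebra of $S(\g)$ that is not contained in the associated graded algebra of any commutative subalgebra of $U(\g)$. The subalgebra is freely generated by homogeneous elements and has the largest possible transcendence degree, so it is a completely integrable system on $\g^*$. The obstruction comes from one explicit family of Hamiltonians in four degrees of freedom, and no choice of lower order terms removes it. We also obtain counterexamples for reductive and for two-step nilpotent Lie algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symbols of commuting elements of an enveloping algebra $U(\g)$ commute for the Poisson bracket of $S(\g)$. The quantization problem asks for the converse: given a graded Poisson-commutative subalgebra $C \subseteq S(\g)$, is there a commutative subalgebra of $U(\g)$ whose associated graded algebra is $C$? Vinberg \cite{vinberg} raised this question for the argument shift subalgebras of Mishchenko and Fomenko \cite{mf}, and the general question also goes by his name. For argument shift subalgebras at regular elements the answer is yes. This was shown for classical types in \cite{no,tarasov} and for all simple Lie algebras in \cite{rybnikov,fft}, and singular elements are studied in \cite{my}. Moreover, for any finite-dimensional Lie algebra, the largest possible transcendence degree is attained both by a Poisson-commutative subalgebra of the symmetric algebra \cite{sadetov} and by a commutative subalgebra of the enveloping algebra \cite{yakimova}.

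Less is known in the negative direction. A prescribed ordering rule can destroy commutativity \cite{carter}, but one can often restore it by adding lower order terms \cite{hietarinta}. Obstruction theories that allow for all such terms are developed in \cite{gvs,st}. We know of no earlier example of a graded Poisson-commutative subalgebra of $S(\g)$, with $\g$ simple, that has been shown to admit no quantization.

In this paper, we construct such examples, and they are completely integrable. The necessary background is collected in Sections \ref{sec:prelim} and \ref{sec:split}. Our Main Theorem \ref{main.theorem} is proved in Section \ref{sec:main}. For simple Lie algebras it says the following.

\begin{main}[Failure of Quantization]\label{thm.A}
Suppose $\g$ is a complex simple Lie algebra of rank at least $4$, and $\nu = (\dim\g + \rk\g)/2$. Then there are homogeneous elements $f_1,\ldots,f_\nu \in S(\g)$ such that:
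\begin{enumerate}
\item The $f_i$ are algebraically independent and Poisson commute.
\item No pairwise commuting elements of $U(\g)$ have $f_1,\ldots,f_\nu$ as their symbols.
\end{enumerate}
\end{main}

The heart of the proof is Proposition \ref{prop.key}. It concerns a function $F$ of the position variables and a Hamiltonian $H$, cubic in the momenta, that commutes with $F$. The third order term of their Moyal commutator lies outside the Jacobian ideal of $F$, whereas all possible corrections contribute elements of that ideal. The cubic part of $H$ is patterned on the invariants in Roberts' counterexample to Hilbert's fourteenth problem \cite{roberts}. To place this system inside $S(\g)$, we use the Heisenberg subalgebra of the highest root, in the manner of \cite{sadetov}, together with Bolsinov's analysis of argument shifts at singular elements \cite{bolsinov}.

In Section \ref{sec:app}, we deduce Theorem \ref{thm.A} and extend it to reductive Lie algebras and to maximal subalgebras. We also give a nilpotent example of dimension $16$. Simple Lie algebras of rank at most $3$ are not treated here.

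\section{Poisson Algebras and Quantizations}\label{sec:prelim}

In this section we fix notation and prove a formal version of quantum Hamiltonian reduction. The ground field is $\C$, and $\q$ denotes a finite-dimensional Lie algebra.

\subsection{Poisson-Commutative Subalgebras}

We regard $S(\q)$ as the algebra of polynomial functions on $\q^*$. For $\xi \in \q^*$, put $\omega_\xi(X,Y) = \xi([X,Y])$. Then $\{f,g\}(\xi) = \omega_\xi(d_\xi f, d_\xi g)$. The \emph{index} $\ind\q$ is the least dimension of $\ker\omega_\xi$, and we set
\[\nu(\q) = \tfrac12(\dim\q + \ind\q).\]
The transcendence degree of a subalgebra of $S(\q)$ is the dimension of the span of its differentials at a generic point. For a Poisson-commutative subalgebra this span is isotropic, so the transcendence degree is at most $\nu(\q)$. If $\q$ is reductive, then $\ind\q = \rk\q = \trdeg S(\q)^\q$.

\begin{definition}
Suppose $f \in S(\q)$ is homogeneous of degree $d$. A \emph{lift} of $f$ is an element of the $d$th term $U_d(\q)$ of the standard filtration with symbol $f$.
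\end{definition}

If $B \subseteq U(\q)$ is a commutative subalgebra, then the homogeneous elements of $\gr B$ have pairwise commuting lifts. A homogeneous element of $S(\q)^\q$ has a central lift, namely its symmetrization.

\subsection{Formal Quantizations}

Let $\cO$ be a ring of formal power series in finitely many variables. In $\cO[[\hbar]]$, give the variables weight $1$ and give $\hbar$ weight $2$. The weight of a series is the least weight of its monomials.

\begin{definition}
A \emph{formal quantization} of $\cO$ is a $\C[[\hbar]]$-algebra structure $\cA$ on $\cO[[\hbar]]$ that reduces to the usual product modulo $\hbar$, and in which the weight of a product is at least the sum of the weights of the factors. The operation $\hbar^{-1}[-,-]$ induces a Poisson bracket on $\cO$. A \emph{lift} of $f \in \cO$ is an element of $\cA$ that reduces to $f$.
\end{definition}

\begin{example}[Enveloping Algebras]\label{ex.env}
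Fix $\xi \in \q^*$ and a basis $X_1,\ldots,X_n$ of $\q$. In the Rees algebra $\bigoplus_d \hbar^d U_d(\q)$, put $X' = \hbar X - \xi(X)$ for $X \in \q$. The ordered monomials in the $X_i'$ form a $\C[\hbar]$-basis, and
\[X'Y' - Y'X' = \hbar\bigl([X,Y]' + \xi([X,Y])\bigr).\]
Reordering therefore does not lower weights. So the Rees algebra completes to a formal quantization $\cA_\xi$ of the completion of $S(\q)$ at $\xi$. If $u \in U_d(\q)$ is a lift of $f$, then $\hbar^d u$ is a lift of $f$ in $\cA_\xi$.
\end{example}

\begin{example}[Moyal Algebras]\label{ex.moyal}
Suppose $R$ is a formal power series ring, and $x_j, p_j$ for $0 \le j < k$ are further variables. The \emph{Moyal algebra} over $R$ is $R[[x,p,\hbar]]$ with the product
\[U \star V = \sum_{n \ge 0} \frac{\hbar^n}{2^n\, n!}\,\Pi^n(U,V), \qquad \Pi = \sum_j \bigl(\partial_{p_j} \otimes \partial_{x_j} - \partial_{x_j} \otimes \partial_{p_j}\bigr).\]
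Here $\Pi^n(U,V)$ means that we apply $\Pi^n$ to $U \otimes V$ and then multiply the two factors. This is the completed Weyl algebra over $R$ with $[p_j,x_j] = \hbar$, written in the basis of symmetrized monomials. The ring $R$ is central, and for $U,V \in R[[x,p]]$ we have
\begin{equation}\label{moyal}
[U,V] = \hbar\{U,V\} + \frac{\hbar^3}{24}\,\Pi^3(U,V) + O(\hbar^5).
\end{equation}
\end{example}

\subsection{Quantum Reduction}

The next result is a variant of the formal quantum Darboux theorem. We include a proof because some of the lifts are prescribed.

\begin{proposition}\label{prop.reduction}
Suppose $\cA$ is a formal quantization of a power series ring $\cO$ in $r+2l+2k$ variables. Suppose $c_1,\ldots,c_r$, $y_1,\ldots,y_l$, and $x_j,p_j$ for $0 \le j < k$ are elements of the maximal ideal such that:
\begin{enumerate}
\item Their differentials at the origin are linearly independent, and the $dc_i$ span the kernel of the Poisson tensor there.
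\item All brackets among them vanish, except that $\{p_j,x_j\} = 1$.
\item The $c_i$ have central lifts $\hat c_i$, and the $y_i$ have pairwise commuting lifts $\hat y_i$.
\end{enumerate}
Put $R = \C[[c,y]]$. Then $R$ is the Poisson centralizer of the $y_i$, $x_j$, and $p_j$. Furthermore, the centralizer $\cA'$ of the $\hat y_i$ is the image of an embedding of the Moyal algebra over $R$ into $\cA$ that reduces to the inclusion $R[[x,p]] \subseteq \cO$.
\end{proposition}

\begin{proof}
The Hamiltonian vector fields of the $y_i$, $x_j$, and $p_j$ commute and are independent at the origin. By the formal Frobenius theorem, they are partial derivatives in a suitable coordinate system. So each of them is surjective on the joint kernel of any set of the others. The joint kernel of the fields of the $y_i$ is a power series ring in $r+l+2k$ variables that contains $c$, $y$, $x$, and $p$. By (1) it equals $R[[x,p]]$. In the same way, the joint kernel of all the fields is $R$.

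Call a $\C[[\hbar]]$-subalgebra $M \subseteq \cA$ \emph{good} if it is closed and $M \cap \hbar\cA = \hbar M$. Suppose $d = \hbar^{-1}[w,-]$ preserves a good subalgebra $M$ and is surjective on $M/\hbar M$. Then $d$ is surjective on $M$ by completeness. Its kernel is good, and by the Snake Lemma the reduction of that kernel is the kernel of $d$ on $M/\hbar M$.

Apply this observation to $\hat y_1,\ldots,\hat y_l$ in turn. It shows that $\cA'$ is good with reduction $R[[x,p]]$. Now choose lifts $\hat x_0, \hat p_0 \in \cA'$. Since $\hbar^{-1}[\hat x_0,-]$ is surjective on $\cA'$, we may change $\hat p_0$ by an element of $\hbar\cA'$ so that $[\hat p_0,\hat x_0] = \hbar$. Then $[\hat p_0,-]$ preserves the centralizer of $\hat x_0$. Two more applications of the observation show that the centralizer of $\hat x_0$ and $\hat p_0$ in $\cA'$ is good, with reduction $R[[x_j,p_j : j \ge 1]]$. We choose $\hat x_1$ and $\hat p_1$ in this centralizer, and so on.

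The elements $\hat c$, $\hat y$, $\hat x$, $\hat p$ satisfy the relations of the Weyl algebra over $\C[c,y]$ and have positive weight. So they define a continuous homomorphism from the Moyal algebra to $\cA'$. It is bijective modulo $\hbar$, hence bijective.
\end{proof}

\section{Canonical Pairs in Symmetric Algebras}\label{sec:split}

In this section we find four canonical pairs in a localization of $S(\g)$, together with enough functions that commute with them.

\subsection{Shift of Argument}

Suppose $\g$ is reductive of rank $r$, and $\mu \in \g^*$ has stabilizer $\g_\mu$. Let $A_\mu \subseteq S(\g)$ be generated by the derivatives $\partial_\mu^j\Phi$ with $\Phi \in S(\g)^\g$ and $j \ge 0$. This is a graded algebra of $\g_\mu$-invariants. By \cite{mf}, it is Poisson-commutative, and it has transcendence degree $\nu(\g)$ when $\mu$ is regular semisimple. The following lemma is due to Bolsinov \cite{bolsinov}; see also \cite{my}. We recall the argument.

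\begin{lemma}\label{lem.shift}
If $\ind\g_\mu = r$, then $\trdeg A_\mu = r + \frac12(\dim\g - \dim\g_\mu)$.
\end{lemma}

\begin{proof}
The non-regular elements of $\g^*$ have codimension at least $2$, and at a regular element $\eta$ the differentials of the invariants span $\ker\omega_\eta$ \cite{kostant}. So for generic $\xi$ the line $\xi + \C\mu$ consists of regular elements, and the differentials of $A_\mu$ at $\xi$ span
\[V = \sum_{\lambda \in \C} \ker(\omega_\xi + \lambda\omega_\mu).\]
By the Jordan--Kronecker normal form for a pair of skew forms \cite{thompson}, $\g$ is a direct sum, orthogonal for both forms, of $r$ Kronecker blocks and some Jordan blocks. A Kronecker block of dimension $2j+1$ contributes $j+1$ to $\dim V$ and $1$ to $\dim\g_\mu$. On a Jordan block, $\omega_\xi$ is non-degenerate and $\omega_\xi^{-1}\omega_\mu$ is nilpotent with two cells of equal size. Such a block contributes nothing to $V$. It meets $\g_\mu$ in a plane, which is $\omega_\xi$-isotropic unless it is the whole block.

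The kernel of $\omega_\xi$ on $\g_\mu$ has dimension $r$ by assumption, and the Kronecker blocks already account for this. So all Jordan blocks have dimension $2$, and their total dimension is $\dim\g_\mu - r$. The formula follows.
\end{proof}

\subsection{Splittings}

\begin{definition}\label{def.split}
A \emph{$k$-splitting} of $\q$ consists of:
\begin{enumerate}
\item a graded Poisson-commutative subalgebra $Z \subseteq S(\q)$ that contains $S(\q)^\q$ and has transcendence degree $\nu(\q) - k$;
\item a non-zero homogeneous element $\delta \in Z$;
\item homogeneous elements $x_j,p_j \in S(\q)[\delta^{-1}]$ for $0 \le j < k$, of degrees $0$ and $1$ respectively, that commute with $Z$ and whose only non-zero brackets are $\{p_j,x_j\} = 1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem.split}
The derivations $\{p_j,-\}$ show that the $x_j$ are algebraically independent over $Z$. Adjoining elements $\delta^N x_j \in S(\q)$ to $Z$ preserves commutativity. Hence in (1) it is enough to check that $\trdeg Z \ge \nu(\q) - k$, and a $(k+1)$-splitting gives a $k$-splitting with a larger $Z$. Every reductive Lie algebra has a $0$-splitting, given by $A_\mu$ with $\mu$ regular semisimple.
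\end{remark}

Suppose now that $\g$ is simple of rank $r$, and $z$ is a highest root vector. The corresponding coroot defines a grading $\g = \g_{-2} \oplus \cdots \oplus \g_2$ with $\g_2 = \C z$. The bracket $\g_1 \times \g_1 \to \C z$ is non-degenerate. The centralizer of $z$ is
\[\fe = \fl \oplus \g_1 \oplus \C z,\]
where $\fl$ is reductive of rank $r-1$ and has codimension $1$ in $\g_0$. Write $\dim\g_1 = 2m$. Then $m+2$ is the dual Coxeter number \cite{wang}, and
\begin{equation}\label{dims}
\dim\g - \dim\fe = 2m+2, \qquad \nu(\g) = \nu(\fl) + 2m + 2.
\end{equation}

\begin{lemma}\label{lem.step}
If $\fl$ has a $k$-splitting, then $\g$ has an $(m+k)$-splitting with $z \in Z$.
\end{lemma}

\begin{proof}
Choose a basis $u_j,v_j$ of $\g_1$ whose only non-zero brackets are $[v_j,u_j] = z$. The elements $u_j/z$ and $v_j$ are $m$ canonical pairs of the required degrees. Each $X \in \fl$ acts symplectically on $\g_1$. So there is a unique $q_X \in S^2(\g_1)$ with $\{q_X,w\} = z[X,w]$ for all $w \in \g_1$. The element $\iota(X) = X - q_X/z$ commutes with $\g_1$ and $z$, and $\iota$ is $\fl$-equivariant. Hence
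\[\{\iota(X),\iota(Y)\} = \{X,\iota(Y)\} = \iota([X,Y]).\]
Thus $\iota$ extends to a degree-preserving Poisson embedding of $S(\fl)$, and there is a decomposition of Poisson algebras
\[S(\fe)[z^{-1}] = \iota S(\fl) \otimes \C[u/z,v] \otimes \C[z^{\pm 1}].\]
In particular, $\ind\fe = r$.

Let $Z_\fl$ and $\delta_\fl$ belong to the splitting of $\fl$. Let $Z' \subseteq S(\fe)$ be generated by $z$ and the elements $z^{\deg f}\iota(f)$ with $f \in Z_\fl$ homogeneous. Let $\mu \in \g^*$ correspond to $z$ under the Killing form, so that $\g_\mu = \fe$. Define $Z$ to be the algebra generated by $Z'$ and $A_\mu$, and put $\delta = z^{1+\deg\delta_\fl}\iota(\delta_\fl)$. Since $A_\mu$ commutes with $\fe$, the algebra $Z$ is Poisson-commutative. It commutes with the $m$ pairs above and with the images under $\iota$ of the $k$ pairs of $\fl$.

At a generic $\xi$, let $V$ and $W \subseteq \fe$ be the spans of the differentials of $A_\mu$ and $Z'$. Then $\dim W = 1 + \nu(\fl) - k$, and $\dim V = r+m+1$ by Lemma \ref{lem.shift}. Since $\omega_\xi(V,\fe) = 0$, the space $V \cap W$ lies in the kernel of $\omega_\xi$ on $\fe$, which has dimension $r$. Using \eqref{dims}, we obtain
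\[\trdeg Z \ge \nu(\fl) + m + 2 - k = \nu(\g) - (m+k).\]
This suffices by Remark \ref{rem.split}.
\end{proof}

\begin{proposition}\label{prop.four}
Every simple Lie algebra of rank at least $4$ has a $4$-splitting in which $Z$ contains a highest root vector.
\end{proposition}

\begin{proof}
The number $m$ equals $r-1$ in types $A_r$ and $C_r$, $2r-3$ in type $B_r$, and $2r-4$ in type $D_r$. It is at least $7$ in types $F_4$, $E_6$, $E_7$, and $E_8$. So $m \ge 4$ except in types $A_4$ and $C_4$, and Lemma \ref{lem.step} with $k=0$ and Remark \ref{rem.split} apply.

In types $A_4$ and $C_4$ we have $m=3$, and $\fl$ is $\mathfrak{sl}_3 \oplus \C$ and $\mathfrak{sp}_6$, respectively. By the same two results, $\mathfrak{sl}_3$ and $\mathfrak{sp}_6$ have $1$-splittings. So does $\mathfrak{sl}_3 \oplus \C$, by adjoining the center to $Z$. Now apply Lemma \ref{lem.step} with $k=1$.
\end{proof}

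\section{Main Result}\label{sec:main}

\subsection{Key Step}

We work with seven parameters $a,s,t,\tau_0,\ldots,\tau_3$ and four canonical pairs $x_j,p_j$. We abbreviate $x = x_0$, $p = p_0$, and $b = t^3$. Put
\[w_1 = a^3, \qquad w_2 = b^3 = t^9, \qquad w_3 = s^9, \qquad \gamma = \sum_{j=0}^{8} s^{8-j}t^j x^j,\]
so that
\begin{equation}\label{factor}
(s-tx)\gamma = w_3 - x^9 w_2.
\end{equation}
Define the auxiliary polynomials
\begin{align*}
A &= p^3 - 3ab\gamma^2\, p\,p_1p_2 + \gamma^3 p_1p_2\,(b^3p_1 + a^3p_2),\\
E &= 3a^2b^2p^2 - 3ab\gamma\, p\,(b^3p_1 + a^3p_2) + \gamma^2(b^6p_1^2 + a^3b^3p_1p_2 + a^6p_2^2),\\
B &= p_3 - x^9p_2,
\end{align*}
and
\[\theta_0 = (s-tx)p - a^2b^2B, \qquad \theta_1 = ap - b^2\gamma p_1, \qquad \theta_2 = bp - a^2\gamma p_2.\]

\begin{definition}\label{def.model}
The \emph{model system} consists of the four polynomials
\begin{align*}
F &= w_1x_1 + w_2x_2 + w_3x_3 + a^2b^2\int_0^x \gamma\,dx,\\
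H &= (s-tx)A - BE + \tau_0\theta_0 + \tau_1\theta_1 + \tau_2\theta_2 + \tau_3x,\\
L_i &= w_ip_1 - w_1p_i \qquad (i = 2,3).
\end{align*}
\end{definition}

The part $(s-tx)A - BE$ of $H$ is a cubic form in the momenta, and it carries the obstruction. The terms with $\tau_j$ and the functions $L_i$ serve to control the corrections of first order in $\hbar$.

\begin{proposition}\label{prop.key}
Suppose $R$ is a formal power series ring whose variables include $a,s,t,\tau_0,\ldots,\tau_3$. Then:
\begin{enumerate}
\item $F$, $H$, $L_2$, and $L_3$ Poisson commute and are algebraically independent over $R$.
\item They have no pairwise commuting lifts in the Moyal algebra over $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) is Lemma \ref{lem.commute} below. For (2), suppose that
\[F + \hbar F' + \hbar^2F'' + \cdots, \qquad H + \hbar H' + \hbar^2H'' + \cdots, \qquad L_i + \hbar L_i' + \cdots\]
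commute. By \eqref{moyal}, the coefficients of $\hbar^2$ and $\hbar^3$ in their commutators give
\begin{gather}
\{H,F'\} + \{H',F\} = 0, \label{eq1}\\
\{L_i,H'\} + \{L_i',H\} = 0, \label{eq2}\\
\{H,F''\} + \{H'',F\} + \{H',F'\} + \tfrac1{24}\Pi^3(H,F) = 0. \label{eq3}
\end{gather}

We restrict these equations to the locus where all momenta vanish. For a series $U$, let $U^0 \in R[[x_0,\ldots,x_3]]$ be its restriction to this locus, and let $U^1 = \sum_j (\partial U/\partial p_j)^0\,\partial_{x_j}$. Then
\[\{U,V\}^0 = U^1(V^0) - V^1(U^0).\]
We identify a linear form in the momenta with the corresponding vector field. In this notation, $F^1 = 0$, $L_i^0 = 0$, $H^0 = \tau_3x$, and $H^1 = \sum_{j \le 2} \tau_j\theta_j$. Put
\[\varphi = (F')^0, \qquad \alpha = (F')^1, \qquad \psi = (H')^0, \qquad \beta = (H')^1.\]
Let
\[J = (w_1,\ w_2,\ w_3,\ a^2b^2\gamma)\]
be the ideal generated by the derivatives $\partial F/\partial x_j$. It contains $\{U,F\}^0$ for every $U$.

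Equation \eqref{eq1} restricts to
\[\tau_0\theta_0(\varphi) + \tau_1\theta_1(\varphi) + \tau_2\theta_2(\varphi) - \tau_3\,\alpha(x) + \beta(F) = 0.\]
Expand this in powers of $\tau_0,\ldots,\tau_3$. The function $F$ does not involve these variables, so every coefficient of $\beta(F)$ lies in $J$. The constant term and the four linear terms show that
\begin{equation}\label{constraints}
\beta(F) = 0, \qquad \theta_j(\varphi) \in J \quad (j = 0,1,2), \qquad \alpha(x) \in J
\end{equation}
after we set all $\tau_j = 0$. We keep this specialization for the rest of the proof.

By Lemma \ref{lem.syzygy}, the first relation in \eqref{constraints} implies that $\beta$ is a linear combination of $\theta_0,\theta_1,\theta_2$ plus a vector field with coefficients in $J$. The second relation then gives $\beta(\varphi) \in J$.

Next, equation \eqref{eq2} restricts to $w_i\,\partial_{x_1}\psi = w_1\,\partial_{x_i}\psi$ for $i=2,3$. Since $w_1$ is coprime to $w_2$ and $w_3$, it follows that $w_i$ divides $\partial_{x_i}\psi$ for $i=1,2,3$. Together with $\alpha(x) \in J$, this gives $\alpha(\psi) \in J$. We conclude that
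\[\{H',F'\}^0 = \beta(\varphi) - \alpha(\psi) \in J.\]

Finally, consider \eqref{eq3}. The term $\{H,F''\}^0$ vanishes, because $H$ is now a cubic form in the momenta, and $\{H'',F\}^0$ lies in $J$. Hence $\Pi^3(H,F) \in J$. But $F$ contains no momenta, and its only non-zero third derivative in the $x_j$ is $\partial_x^3F$. Therefore
\[\Pi^3(H,F) = \partial_p^3H \cdot \partial_x^3F = 6(s-tx)\,a^2b^2\,\partial_x^2\gamma.\]
At $x=0$ this equals $12\,a^2s^7t^8$, while $J$ specializes to the ideal
\[(a^3,\ t^9,\ s^9,\ a^2s^8t^6).\]
None of these four monomials divides $a^2s^7t^8$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem.commute}
The model system is Poisson-commutative and algebraically independent over $R$. Moreover, $\{\theta_j,F\} = 0$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
The derivation $D = \{-,F\}$ kills $R$ and the $x_j$, and
\[Dp = a^2b^2\gamma, \qquad Dp_i = w_i \quad (i=1,2,3).\]
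So $DL_i = 0$ and $D\theta_1 = D\theta_2 = 0$. By \eqref{factor} we have $DB = (s-tx)\gamma$, whence $D\theta_0 = 0$. Write $u = b^3p_1 + a^3p_2$, so that $Du = 2a^3b^3$. Differentiating term by term gives
\begin{align*}
DA &= 3a^2b^2\gamma p^2 - 3ab\gamma^2\bigl(a^2b^2\gamma\,p_1p_2 + pu\bigr) + \gamma^3\bigl(u^2 + 2a^3b^3p_1p_2\bigr) = \gamma E,\\
DE &= 6a^4b^4\gamma p - \bigl(3a^3b^3\gamma^2u + 6a^4b^4\gamma p\bigr) + 3a^3b^3\gamma^2u = 0.
\end{align*}
It follows that
\[D\bigl((s-tx)A - BE\bigr) = (s-tx)\gamma E - (s-tx)\gamma E = 0,\]
and so $\{H,F\} = 0$. The $L_i$ involve only the parameters and $p_1,p_2,p_3$, while $H$ does not involve $x_1,x_2,x_3$. Hence $\{L_i,H\} = 0$ and $\{L_2,L_3\} = 0$.

For independence, note that $L_2$ and $L_3$ are independent linear forms, that $H$ involves $p$ while the $L_i$ do not, and that only $F$ involves $x_1$.
\end{proof}

\begin{lemma}\label{lem.syzygy}
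Suppose $\beta = \sum_j \beta_j\partial_{x_j}$ is a vector field with $\beta(F) = 0$, whose coefficients are formal power series in a set of variables including $a,s,t,x$. Then $\beta$ is a linear combination of $\theta_0,\theta_1,\theta_2$ plus a vector field with coefficients in $I = (w_1,w_2,w_3)$.
\end{lemma}

\begin{proof}
The hypothesis is the linear relation
\[\beta_0\,a^2b^2\gamma + \beta_1w_1 + \beta_2w_2 + \beta_3w_3 = 0.\]
The power series ring is flat over $P = \C[a,s,t,x]$, so we may assume that all $\beta_j \in P$. Put $\Lambda = \C[a,t,x]/(a^3,t^9)$. By \eqref{factor},
\[P/I = \Lambda[s]\big/\bigl((s-tx)\gamma\bigr).\]
Since $\gamma$ is monic in $s$, multiplication by $\gamma$ defines an injection of $\Lambda = \Lambda[s]/(s-tx)$ into $P/I$. As $\beta_0\,a^2b^2\gamma \in I$, the image of $\beta_0$ in $\Lambda$ annihilates $a^2b^2 = a^2t^6$. So this image lies in $(a,t^3)$, which means that
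\[\beta_0 \in (s-tx,\ a,\ b).\]
These three elements are the coefficients of $\partial_x$ in $\theta_0,\theta_1,\theta_2$, and the $\theta_j$ kill $F$. After subtracting a combination of them, we may assume that $\beta_0 = 0$. Then $\beta_1,\beta_2,\beta_3 \in I$, because $w_1,w_2,w_3$ is a regular sequence.
\end{proof}

\subsection{Main Theorem}

We now transfer the model system to a symmetric algebra, using elements of a splitting as parameters.

\begin{theorem}[Non-Quantizable Integrable Systems]\label{main.theorem}
Suppose:
\begin{enumerate}
\item $\q$ is a finite-dimensional Lie algebra with $\trdeg S(\q)^\q = \ind\q$ and $\nu(\q) \ge 12$.
\item $\q$ has a $4$-splitting (Def.\ \ref{def.split}) in which $Z$ contains a non-zero element $z \in \q$.
\end{enumerate}
Then $S(\q)$ contains $\nu(\q)$ homogeneous, algebraically independent, Poisson commuting elements that have no pairwise commuting lifts in $U(\q)$.
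\end{theorem}

\begin{proof}
Write $r = \ind\q$ and $\nu = \nu(\q)$. We may assume that $z$ divides $\delta$. An element that is algebraic over $S(\q)^\q$ is invariant, as one sees by differentiating its minimal polynomial. So $Z$ has a homogeneous transcendence basis
\[c_1,\ldots,c_r,\ y_1,\ldots,y_l \qquad (r+l = \nu-4)\]
in which the $c_i$ are invariant and one member is $z$.

Choose $\xi \in \q^*$ such that $\delta(\xi) \neq 0$, $\dim\ker\omega_\xi = r$, and the differentials of this basis are independent at $\xi$. These conditions define a non-empty open cone, so we may arrange that $z(\xi) = 1$. Replace $x_j$ by $x_j - x_j(\xi)$ and $p_j$ by $p_j - p_j(\xi)z$. We still have a splitting, and now the $x_j$ and $p_j$ vanish at $\xi$.

Since $\nu \ge 12$, the basis has seven members $\zeta_1,\ldots,\zeta_7$ other than $z$. Put $g_i = z^{-\deg\zeta_i}\zeta_i - \zeta_i(\xi)$, and define
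\[(a,s,t) = (g_1,g_2,g_3), \qquad (\tau_0,\tau_1,\tau_2,\tau_3) = (z^2g_4,\ z^2g_5,\ z^2g_6,\ z^3g_7).\]
These elements of $Z[\delta^{-1}]$ vanish at $\xi$ and have independent differentials there. So they are part of a system of variables for the ring $R$ of power series in the $c_i - c_i(\xi)$ and $y_i - y_i(\xi)$.

Substitute these elements and the $x_j,p_j$ into the model system. The results $F$, $H$, $L_2$, $L_3$ are homogeneous elements of $S(\q)[\delta^{-1}]$, of degrees $0$, $3$, $1$, $1$. For large $N$, the $\nu$ elements
\begin{equation}\label{family}
c_1,\ldots,c_r,\quad y_1,\ldots,y_l,\quad \delta^NF,\quad \delta^NH,\quad \delta^NL_2,\quad \delta^NL_3
\end{equation}
lie in $S(\q)$. They Poisson commute by Proposition \ref{prop.key}(1), because $Z$ commutes with the canonical pairs. They are algebraically independent by the same proposition, because $\delta$ is algebraic over $\C(c,y)$.

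Suppose the elements \eqref{family} have pairwise commuting lifts in $U(\q)$. By Example \ref{ex.env}, they have pairwise commuting lifts in $\cA_\xi$. We apply Proposition \ref{prop.reduction} with $k=4$ to the $c_i - c_i(\xi)$, the $y_i - y_i(\xi)$, and the canonical pairs. We use symmetrizations to lift the $c_i$ and the given lifts for the $y_i$. The hypotheses hold. Indeed, $r + 2l + 8 = 2\nu - r = \dim\q$, and the $r$ independent differentials $d_\xi c_i$ span $\ker\omega_\xi$. Also, $\omega_\xi$ is non-degenerate on the differentials of the canonical pairs, and these are orthogonal to the $d_\xi c_i$ and $d_\xi y_i$, so all the differentials are independent.

The given lifts of the last four elements in \eqref{family} commute with those of the $y_i$. So they lie in $\cA'$, which is the Moyal algebra over $R$. The element $\delta$ commutes with the $y_i$, $x_j$, and $p_j$, and $\delta(\xi) \ne 0$. By Proposition \ref{prop.reduction} it is a unit of $R$, hence a central unit of the Moyal algebra. Dividing the four lifts by $\delta^N$ gives pairwise commuting lifts of $F$, $H$, $L_2$, and $L_3$. This contradicts Proposition \ref{prop.key}(2).
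\end{proof}

\section{Applications to Reductive and Nilpotent Lie Algebras}\label{sec:app}

\subsection{Simple and Reductive Lie Algebras}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The number $\nu(\g)$ is the dimension of a Borel subalgebra, which is at least $14$ when the rank is at least $4$. So condition (1) of Theorem \ref{main.theorem} holds. Condition (2) is Proposition \ref{prop.four}.
\end{proof}

\begin{corollary}[Reductive Lie Algebras]\label{cor.reductive}
Suppose $\g$ is reductive and has a simple ideal of rank at least $4$. Then $S(\g)$ has a graded Poisson-commutative subalgebra $C$ of transcendence degree $\nu(\g)$ that is not contained in $\gr B$ for any commutative subalgebra $B \subseteq U(\g)$. One may take $C$ to be a polynomial algebra. One may instead take $C$ to be maximal among graded Poisson-commutative subalgebras.
\end{corollary}

\begin{proof}
Write $\g = \g' \oplus \g''$ with $\g'$ simple of rank at least $4$. Let $C$ be generated by the elements $f_i \in S(\g')$ of Theorem \ref{thm.A} and a homogeneous transcendence basis of $A_\mu \subseteq S(\g'')$, with $\mu$ regular semisimple. The projection $U(\g) \to U(\g')$ takes commuting lifts of the $f_i$ to commuting lifts of the $f_i$. So $C$ is not contained in any $\gr B$. The same is then true of every subalgebra containing $C$, and Zorn's Lemma provides a maximal one.
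\end{proof}

\subsection{Nilpotent Lie Algebras}

\begin{corollary}[Nilpotent Lie Algebras]
The conclusion of Theorem \ref{main.theorem} holds for the direct sum $\q$ of the $9$-dimensional Heisenberg algebra and the $7$-dimensional abelian Lie algebra.
\end{corollary}

\begin{proof}
Here $\dim\q = 16$ and $\ind\q = 8$, so $\nu(\q) = 12$. Let $u_j,v_j,z$ be a basis of the Heisenberg algebra with $[v_j,u_j] = z$. Take $Z = S(\q)^\q$, which is the symmetric algebra of the $8$-dimensional center. Together with $\delta = z$, $x_j = u_j/z$, and $p_j = v_j$, this is a $4$-splitting.
\end{proof}

\end{document}
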